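# THE LIMIT LAWS OF THE PARTIAL MAXIMA OF STATIONARY STABLE PROCESSES

Claude

*Autonomous unpublished manuscript*

We determine all nondegenerate limit distributions of the scaled partial maxima of unbounded stationary symmetric $\alpha$-stable processes, $0<\alpha<2$. They are the laws of exchangeable random norms of the points of a Poisson process, and every such law occurs. We also give a necessary and sufficient condition for the Fréchet limit, and a sharp bound on the rate of growth of the maxima.

**1. Introduction.** Consider a nonzero stationary symmetric $\alpha$-stable (S$\alpha$S) process $X_k=\int_E f_k\,dM$, $k\ge0$, where $0<\alpha<2$ and $M$ has control measure $m$. Put

$$M_n=\max_{0\le k<n}|X_k|,\qquad b_n=\Big(\int_E\max_{0\le k<n}|f_k|^\alpha\,dm\Big)^{1/\alpha}.\tag{1.1}$$

Which distributions can appear as limits of $M_n/c_n$?

The basic general result is Theorem 4.1 of Samorodnitsky (2004). If the flow underlying the process has a dissipative part, then $b_n$ is of order $n^{1/\alpha}$ and $M_n/b_n$ has a Fréchet limit. If the flow is conservative, then $M_n=o_P(n^{1/\alpha})$. In this case the theorem takes from Marcus (1984) the bound $M_n=O_P(b_n\phi_n)$, where $\phi_n$ is $1$, $\log\log n$ or $(\log n)^{1-1/\alpha}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. It shows that $\phi_n$ can be dropped if

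$$b_n\ge cn^\theta\quad\text{for some }c,\theta>0.\tag{1.2}$$

It gives a Fréchet limit if, in addition, two Poisson jumps of the process are unlikely to be large at the same time; see (2.3) below. Remark 4.4 of that paper points out that a complete limit theory is missing. It suggests that the limit should depend on how many jumps contribute to the maximum.

Roy and Samorodnitsky (2008) extended the theorem to random fields, and Panigrahi, Roy and Xiao (2021) obtained the corresponding moment estimates. For processes built from null recurrent Markov chains, functional limit theorems in the Fréchet regime were proved by Owada and Samorodnitsky (2015) and Lacaux and Samorodnitsky (2016). Closest to the present work is Samorodnitsky and Wang (2019), continued in Chen and Samorodnitsky (2020). For Markov models with regularly varying return times, these papers found non-Fréchet limits, described by intersections of stable regenerative sets. We know of no earlier classification of the limits for general stationary stable processes.

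We give such a classification here. Let $\Gamma_1<\Gamma_2<\cdots$ be unit rate Poisson arrivals. When $b_n\to\infty$, the nondegenerate limits of $M_n/c_n$ are, up to scale, exactly the finite random variables

$$N(1,\Gamma_1^{-1/\alpha},\Gamma_2^{-1/\alpha},\ldots),$$

where $N$ is a monotone random seminorm, exchangeable and dissociated in the Poisson coordinates. The initial coordinate records the collective effect of the small jumps. It plays a role if and only if $\alpha\ge1$. Bounded $(b_n)$ leads to nothing beyond the supremum of a bounded process (Remark 4.3).

We also characterize convergence to the Fréchet law. Neither (1.2) nor (2.3) is necessary for it. Finally, we show that $\log n$ can be replaced by $\log n/\log b_n$ in Marcus's bound, and that the new bound is attained for every regular subpolynomial rate of growth of $b_n$.

Section 2 contains the series representation and introduces the limit objects. Section 3 studies a deterministic sequence that gives the size of $M_n$. The main result, Theorem 4.1, is stated in Section 4, where its direct assertions are proved. Section 5 constructs processes with a prescribed limit. Examples are in Section 6, and Section 7 indicates what remains open.

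**2. Series representations and random gauges.** We refer to Rosiński (1995) for the flow generating a stationary S$\alpha$S process. Throughout, $\|\cdot\|$ is the maximum norm, $C$ is a constant depending only on $\alpha$, and $P(Z_\alpha\le z)=e^{-z^{-\alpha}}$ for $z>0$. Set

$$C_\alpha=\Big(\int_0^\infty x^{-\alpha}\sin x\,dx\Big)^{-1},\qquad a_n=C_\alpha^{1/\alpha}b_n,\qquad w_n=(b_n/b_1)^\alpha .$$

Let $\eta_n$ be the probability measure with density $b_n^{-\alpha}\max_{k<n}|f_k|^\alpha$ with respect to $m$. Take $U$ with law $\eta_n$ and an independent symmetric sign $\varepsilon$. Let $\Theta_j=\Theta_j^{(n)}$, $j\ge1$, be independent copies of the vector

$$\Theta(k)=\frac{\varepsilon f_k(U)}{\max_{i<n}|f_i(U)|},\qquad 0\le k<n.$$

By stationarity,

$$\|\Theta\|=1,\qquad E\Theta(k)^2\le E|\Theta(k)|^\alpha=1/w_n.\tag{2.1}$$

Put $T_j=\Gamma_j^{-1/\alpha}$, independent of $(\Theta_j)$. Thus $T_1$ has the law of $Z_\alpha$. The vector $(X_k)_{k<n}$ has the law of $a_n\sum_jT_j\Theta_j$ [Samorodnitsky and Taqqu (1994), Section 3.10], so

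$$M_n/a_n\overset d=Y_n:=\Big\|\sum_{j\ge1}T_j\Theta_j\Big\|.\tag{2.2}$$

In this notation, condition (4.8) of Samorodnitsky (2004) reads

$$\max_{k<n}\min\big(|\Theta_1(k)|,|\Theta_2(k)|\big)\to0\quad\text{in probability}.\tag{2.3}$$

We use the standard device of comparing $T_j$ with $\tau_j=j^{-1/\alpha}$; see Chapter 5 of Ledoux and Talagrand (1991). Let

$$\Delta_s=\sum_{j>s}|T_j-\tau_j|,\qquad s_0=\lceil2/\alpha\rceil .$$

Since $ET_j^p=\Gamma(j-p/\alpha)/\Gamma(j)=\tau_j^p(1+O(1/j))$, we have $E(T_j-\tau_j)^2=O(j^{-1-2/\alpha})$ for $j>s_0$. Also $P(T_j>x)=O(x^{-j\alpha})$. Hence $\Delta_0<\infty$ a.s., and

$$E\Delta_{s_0}^2<\infty,\qquad \lim_{s\to\infty}E\Delta_s^2=0,\qquad P(\Delta_1>x)=o(x^{-\alpha}).\tag{2.4}$$

For $B\subset\mathbb N=\{1,2,\ldots\}$ write $S_n(B)=\sum_{j\in B}\tau_j\Theta_j$, and write $S_n(r,\infty)$ when $B=\{j:j>r\}$. By Jensen's inequality, $E\|S_n(B)\|$ increases with $B$.

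LEMMA 2.1. *Let $\Theta_j$ be any i.i.d. symmetric vectors in $[-1,1]^n$ with $E\Theta_1(k)^2\le1/w$ for all $k$, where $w\ge1$.*

(i) *For $x\in\mathbb R^n$, $\operatorname{Var}\|x+S_n(B)\|\le\sum_{j\in B}\tau_j^2$.*

(ii) *If $y=\sum_{j\in B}t_j\Theta_j$ with $\sum t_j^2<\infty$, and $\xi$ is independent of $y$, then*
$$E\big(\|\xi\|-\|\xi+y\|\big)_+^2\le w^{-1}\sum_{j\in B}t_j^2 .$$

(iii) *For $r\ge1$,*
$$E\|S_n(r,\infty)\|\le r^{-1/\alpha}\,\frac{\log 2n+Cr}{\log(ew)} .$$

PROOF. (i) Deleting the $j$th term changes the norm by at most $\tau_j$. For finite $B$, apply the Efron–Stein inequality [Boucheron, Lugosi and Massart (2013), Theorem 3.1]. For infinite $B$, pass to the limit in $L^2$.

(ii) Let $k^*$ be the first index maximizing $|\xi(k)|$. It is independent of $y$, and $\|\xi\|-\|\xi+y\|\le|y(k^*)|$.

(iii) Put $u=\log(ew)$. Using symmetry and $\cosh(uv)-1\le v^2(\cosh u-1)$ for $|v|\le1$, we get for each $k$

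$$\log E\exp\big(\pm uS_n(r,\infty)(k)/\tau_r\big)\le\frac{\cosh u-1}{w}\sum_{j>r}(\tau_j/\tau_r)^2\le Cr.$$

Sum the $2n$ exponential moments and apply Jensen's inequality. $\square$

Part (ii) says that, for large $w$, additional jumps cannot cancel a maximum. It is the reason why the limits are monotone in the jumps. For Markov models a related role is played by Lemma 5.5 of Samorodnitsky and Wang (2019).

We now describe the limits. A *gauge* is a function $\nu\ge0$ of finitely supported nonnegative sequences $t=(t_0,t_1,\ldots)$ which is positively homogeneous, subadditive and nondecreasing in each coordinate, with $\nu(e_j)=1$ for $j\ge1$. Here $e_j$ are the unit vectors. Such a function satisfies

$$|\nu(t)-\nu(t')|\le\nu(e_0)|t_0-t_0'|+\sum_{j\ge1}|t_j-t_j'|.\tag{2.5}$$

Gauges carry the topology of pointwise convergence. Put

$$W_s(\nu)=\nu(1,T_1,\ldots,T_s,0,0,\ldots),\qquad W(\nu)=\sup_sW_s(\nu)\ge T_1 .$$

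A random gauge $N$, always taken independent of $(T_j)$, is *admissible* if the following hold.

- (A1) Its law is invariant under finite permutations of the coordinates $1,2,\ldots$.
- (A2) Its restrictions to the coordinates $\{0\}\cup A$ and $\{0\}\cup B$ are independent for all disjoint finite $A,B\subset\mathbb N$. In particular, $N(e_0)$ is a constant.
- (A3) $W(N)<\infty$ a.s.
- (A4) $N(e_0)=0$ if $\alpha<1$.

We say that $N$ has *order* $r$ if $N(e_0)=0$ and $N(t)=\max_{|I|\le r}N(t\mathbf 1_I)$ for all $t$, almost surely. Conditions (A1) and (A2) are the exchangeability and dissociation familiar from random arrays and graph limits; see Aldous (1981) and Diaconis and Janson (2008).

**3. The sequence $(\mu_n)$.** Define

$$\mu_n=E\|S_n(\mathbb N)\|,\qquad \ell_n=\Big\lceil\frac{\log2n}{\log(ew_n)}\Big\rceil,\qquad \Lambda(\ell)=\sum_{j=1}^\ell j^{-1/\alpha}.$$

Thus $\Lambda(\ell)$ is of order $1$, $\log(e\ell)$ or $\ell^{1-1/\alpha}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

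THEOREM 3.1. (i) *For every stationary S$\alpha$S process, the sequence $(M_n/a_n-\mu_n)$ is tight, and*

$$1\le\mu_n\le C\Lambda(\ell_n).\tag{3.1}$$

(ii) *Let $h$ be concave and nondecreasing on $[0,\infty)$, with $h(0)=0$ and $h(x)=o(x)$ as $x\to\infty$. There is a stationary S$\alpha$S process such that, for some $c>0$ and all large $n$,*

$$\tfrac14e^{h(\log n)}\le b_n^\alpha\le e^{h(\log n)},\qquad \mu_n\ge c\Lambda(\ell_n).$$

The tightness in (i) is a form of the known concentration of norms of stable vectors; compare Houdré and Marchal (2004). The new assertions are the upper bound in (3.1) and its sharpness. Every sequence $n^{o(1)}$ is eventually dominated by some $\frac14e^{h(\log n)}$. So for $\alpha\ge1$ no subpolynomial lower bound on $b_n$ can replace (1.2) as a condition for tightness of $M_n/b_n$.

PROOF. (i) We have $|Y_n-\|S_n(\mathbb N)\||\le\Delta_0$, so tightness follows from Lemma 2.1(i). Also $\mu_n\ge E\|\Theta_1\|=1$. Split the series at $r=\ell_n$ and use Lemma 2.1(iii):

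$$\mu_n\le\Lambda(\ell_n)+C\ell_n^{1-1/\alpha}\le(1+C)\Lambda(\ell_n).$$

(ii) The sequence $u_k=\exp(-h(\log(k+1)))$ is nonincreasing and log-convex, with $u_0=1$. By Kaluza's theorem, every such sequence is a renewal sequence; see Kingman (1972). The renewal process is recurrent because $\sum u_k=\infty$. Let $q_k$ be the probability that an interarrival time exceeds $k$.

Take the $\sigma$-finite shift-invariant measure on sequences $x\in\{0,1\}^{\mathbb Z}$ given by the stationary renewal process, normalized so that $\{x_0=1\}$ has mass $1$. The set $\{x_k=x_l=1\}$ has mass $u_{|k-l|}$. Let $m$ be the product of this measure with the law of i.i.d. symmetric signs $(\epsilon_k)$, and let $f_k=\epsilon_kx_k$.

Decomposing at the last renewal gives

$$w_n=b_n^\alpha=\sum_{k<n}q_k,\qquad \sum_{k<n}u_{n-1-k}q_k=1 .$$

Hence $w_n\le v_n:=1/u_{n-1}=e^{h(\log n)}$.

Put $J=\lfloor\log n/(2\log(ev_n))\rfloor$, which tends to infinity. By concavity, $v_nu_k\le(n/(k+1))^\theta$ for $k<n$, where $\theta=h(\log n)/\log n$. Since $J\theta\le1/2$,

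$$\frac1n\sum_{k<n}(v_nu_k)^i\le\frac1n\sum_{k=1}^n(n/k)^{1/2}\le2,\qquad 1\le i\le J.\tag{3.2}$$

The Cauchy–Schwarz inequality for $\sum_{k<n}x_k$, together with (3.2) for $i=1$, gives

$$n^2\le w_n\cdot2n\sum_{k<n}u_k\le4n^2w_n/v_n .$$

So $w_n\ge v_n/4$.

Let $H$ be the number of $k<n$ with $\Theta_1(k)=\cdots=\Theta_J(k)=1$. We have $P(\Theta(k)=1)=1/(2w_n)$, and $P(\Theta(k)=\Theta(l)=1)=u_{|k-l|}/(4w_n)$ for $k\ne l$. Therefore

$$\frac{EH^2}{(EH)^2}\le\frac{(2w_n)^J}{n}+\frac2n\sum_{k<n}(w_nu_k)^J\le5 .$$

Thus $P(H>0)\ge1/5$, and $\mu_n\ge E\|S_n(\{1,\ldots,J\})\|\ge\Lambda(J)/5$. Finally, $\ell_n=O(J)$ and $\Lambda$ is subadditive. $\square$

**4. Maxima of stationary stable processes.** We can now state the main result.

THEOREM 4.1. *Let $0<\alpha<2$.*

(i) *Let $\mathbf X$ be a stationary S$\alpha$S process with $b_n\to\infty$. Every subsequence along which $M_n/a_n$ is tight has a further subsequence along which*

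$$M_n/a_n\Rightarrow W(N)\tag{4.1}$$

*for some admissible $N$. If $c_n>0$ and $M_n/c_n$ has a nondegenerate weak limit, possibly along a subsequence, then along it $a_n/c_n\to a\in(0,\infty)$, and the limit has the law of $aW(N)$ for some admissible $N$.*

(ii) *For every admissible $N$ there is a stationary S$\alpha$S process, generated by a conservative flow and with $b_n\to\infty$, for which* (4.1) *holds along the full sequence.*

(iii) *Let $b_n\to\infty$. Then $M_n/c_n\Rightarrow Z_\alpha$ for some $(c_n)$ if and only if*

$$\max_{k<n}\sum_{j=1}^s|\Theta_j^{(n)}(k)|\to1\quad\text{in probability, for every }s,\tag{4.2}$$

*and*

$$\lim_{s\to\infty}\limsup_{n\to\infty}E\|S_n(s,\infty)\|=0.\tag{4.3}$$

*In that case $c_n\sim a_n$. Condition* (4.3) *holds automatically if $\alpha<1$, or under* (1.2).

(iv) *Fix $r\ge1$ and consider the stationary S$\alpha$S processes with*

$$w_n^{r+1}/n\to\infty.\tag{4.4}$$

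*For these processes $M_n/a_n$ is tight, and* (4.2) *needs to be checked only for $s=r$. The subsequential limit laws of $M_n/a_n$ within this class are exactly the laws of $W(N)$ with $N$ admissible of order $r$.*

REMARK 4.2. Condition (2.3) implies (4.2). It also implies $b_n\to\infty$, because

$$w_n^{-2}=E\,\frac1n\sum_{k<n}|\Theta_1(k)\Theta_2(k)|^\alpha .$$

So (iii) contains the Fréchet limit theorem of Samorodnitsky (2004), and shows that its hypothesis (1.2) can be dropped when $\alpha<1$. The only gauge of order $1$ is $\max_{j\ge1}t_j$, so the case $r=1$ of (iv) recovers the Fréchet limit in the dissipative case. The bound (3.1) gives $M_n=o_P(n^{1/\alpha})$ whenever $b_n=o(n^{1/\alpha})$, which covers the conservative case.

REMARK 4.3. Suppose that $(b_n)$ is bounded. If $(\mu_n)$ has a bounded subsequence, then by Theorem 3.1 the maxima increase to $\sup_k|X_k|<\infty$ a.s. Otherwise $M_n/(a_n\mu_n)\to1$ in probability. Thus (i) and (ii) describe all nondegenerate limits of $M_n/c_n$ for unbounded processes.

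REMARK 4.4. Suppose that $b_n\to\infty$ and $M_n/a_n$ is tight. By (i) and the convergence of types theorem, any nondegenerate limit of $(M_n-d_n)/c_n$ is of the type of some $W(N)$. For $\alpha<1$ the classification is therefore complete under affine normalization as well.

PROOF OF THEOREM 4.1, DIRECT ASSERTIONS. We work with $Y_n$ from (2.2). Since $w_n\to\infty$, Lemma 2.1(ii), applied conditionally on $(T_j)$, shows that for every fixed $B\subset\mathbb N$

$$\Big\|\sum_{j\in B}T_j\Theta_j\Big\|\le Y_n+o_P(1).\quad\text{In particular, }\ Y_n\ge T_1-o_P(1).\tag{4.5}$$

(i) We pass to subsequences without changing notation. Tightness and Theorem 3.1 give $\mu_n\le\bar\mu<\infty$. We may assume that $Y_n\Rightarrow Y$.

*Step 1: the intermediate jumps can be removed.* For $s_0\le s\le r$ put

$$G_n(s,r)=Y_n-\Big\|\sum_{j\notin(s,r]}T_j\Theta_j\Big\| .$$

Its absolute value is at most the integrable variable $\sum_{s<j\le r}T_j$. So we may assume that $EG_n(s,r)\to D(s,r)$ for all $s,r$. Let $d(s)=\sup_rD(s,r)\ge0$. We claim that $d(s)\to0$.

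Write $x=\sum_jT_j\Theta_j$, and choose an index $k^*$ and a sign $\epsilon$ with $\epsilon x(k^*)=\|x\|$. Let $B_1,\ldots,B_p$ be disjoint finite intervals above $s_0$, and let $y_l=\sum_{j\in B_l}T_j\Theta_j$. Then

$$\sum_l\big(\|x\|-\|x-y_l\|\big)\le\epsilon\sum_ly_l(k^*)\le\Big\|S_n\Big(\bigcup_lB_l\Big)\Big\|+\Delta_{s_0}.$$

Hence the sum of $D$ over disjoint intervals is at most $\bar\mu+E\Delta_{s_0}$. If $d(s)>\delta>0$ for infinitely many $s$, there are arbitrarily many disjoint intervals with $D>\delta$. This contradiction proves the claim.

Choose $r_n\to\infty$ so slowly that $\limsup_nEG_n(s,r_n)\le d(s)$ for every $s\ge s_0$. By Lemma 2.1(ii), the negative part of $G_n(s,r_n)$ has second moment at most $w_n^{-1}\sum_{j>s}ET_j^2\to0$. Therefore

$$\limsup_nE|G_n(s,r_n)|\le d(s).\tag{4.6}$$

*Step 2: the limiting gauge.* Let $R_n$ be a copy of $S_n(r_n,\infty)$, independent of everything else. Define

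$$N_n(t)=E\Big(\Big\|t_0R_n+\sum_{j\ge1}t_j\Theta_j\Big\|\ \Big|\ \Theta_1,\Theta_2,\ldots\Big).$$

This random function is homogeneous and subadditive, and satisfies (A1), (A2) and (2.5). Moreover $N_n(e_j)=1$ for $j\ge1$, and $N_n(e_0)\le\bar\mu$. The homogeneous, subadditive functions with these bounds form a compact metrizable space. So we may assume that $N_n\Rightarrow N$, and $N$ inherits these properties.

Jensen's inequality gives $N_n(t-t_0e_0)\le N_n(t)$. For $j\ge1$, Lemma 2.1(ii) gives

$$E\big(N_n(t-t_je_j)-N_n(t)\big)_+\le t_jw_n^{-1/2}\to0 .$$

Thus, almost surely, $N(t-t_je_j)\le N(t)$ for all rational $t$ and all $j\ge0$, and then for all $t$ by continuity. A convex function on $[0,\infty)$ that is minimal at $0$ is nondecreasing. Hence $N$ is a gauge. If $\alpha<1$, then $N_n(e_0)\le\sum_{j>r_n}\tau_j\to0$, which gives (A4).

*Step 3: identification of the limit.* For $s\le r_n$, the variable $Y_n-G_n(s,r_n)$ differs by at most $\Delta_{r_n}$ from

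$$\Big\|\sum_{j\le s}T_j\Theta_j+S_n(r_n,\infty)\Big\| .$$

Given $(T_j,\Theta_j)_{j\le s}$, this norm has mean $W_s(N_n)$ and variance at most $\sum_{j>r_n}\tau_j^2$. With (4.6), this yields

$$\limsup_nE|Y_n-W_s(N_n)|\le d(s).$$

For each $s$ we have $W_s(N_n)\Rightarrow W_s(N)$. Since $d(s)\to0$, it follows that $W_s(N)\Rightarrow Y$ as $s\to\infty$. But $W_s(N)\uparrow W(N)$. This proves (A3) and (4.1).

*Step 4: other normalizations.* We have $Y_n\le T_1+\Delta_1+\|S_n(1,\infty)\|$, and the last term has bounded second moments. By (2.4) and (4.5),

$$P(Y>x)\sim x^{-\alpha}\quad\text{as }x\to\infty.\tag{4.7}$$

Now let $M_n/c_n\Rightarrow V$, with $V$ nondegenerate. No subsequence of $a_n/c_n$ tends to $\infty$, by (4.5). None tends to $0$, since then $M_n/c_n=a_n\mu_n/c_n+o_P(1)$ and $V$ would be constant. If a subsequence tends to $a\in(0,\infty)$, then $V$ has the law of $aW(N)$ for an admissible $N$. By (4.7), $P(V>x)\sim a^\alpha x^{-\alpha}$, and this determines $a$.

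(iii) Suppose that (4.2) and (4.3) hold. For every $s$,

$$Y_n\le T_1\max_k\sum_{j\le s}|\Theta_j(k)|+\|S_n(s,\infty)\|+\Delta_s .$$

Together with (4.5), this gives $Y_n\to T_1$ in probability.

Conversely, let $M_n/c_n\Rightarrow Z_\alpha$. Step 4 gives $c_n\sim a_n$, so $E(\arctan Y_n-\arctan T_1)\to0$. By (4.5), the negative part of this difference tends to $0$ in $L^1$. Hence $Y_n\to T_1$ in probability, and (4.5) becomes

$$\Big\|\sum_{j\in B}T_j\Theta_j\Big\|\le T_1+o_P(1).\tag{4.8}$$

Fix $s$ and $\delta\in(0,1)$. The event $\{T_1>1,\ T_s>(1-\delta)T_1\}$ has positive probability and is independent of $(\Theta_j)$. On it, (4.8) gives $\|\sum_{j\le s}\Theta_j\|\le1+s\delta+o_P(1)$. By independence, $\|\sum_{j\le s}\Theta_j\|\le1+o_P(1)$ unconditionally. By symmetry the same holds for each of the $2^s$ sums $\sum_{j\le s}\pm\Theta_j$. This is (4.2).

For large $s$ the event $\{T_1<\delta,\ \Delta_s<\delta\}$ also has positive probability. Applying (4.8) on it with $B=\{j:j>s\}$, we get $P(\|S_n(s,\infty)\|>3\delta)\to0$. By Lemma 2.1(i),

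$$\limsup_nE\|S_n(s,\infty)\|\le3\delta+\Big(\sum_{j>s}\tau_j^2\Big)^{1/2},$$

and (4.3) follows.

If $\alpha<1$, then (4.3) holds because $\sum\tau_j<\infty$. Under (1.2), Lemma 2.1(iii) bounds the upper limit in (4.3) by $s^{-1/\alpha}/(\alpha\theta)$.

(iv) Condition (4.4) implies (1.2). So $M_n/a_n$ is tight and (4.3) holds, whence $N(e_0)=0$ in Step 2. By (2.1), for $\delta>0$,

$$P\Big(\min_{j\le r+1}|\Theta_j(k)|>\delta\text{ for some }k<n\Big)\le n(\delta^\alpha w_n)^{-r-1}\to0 .$$

Thus, for fixed $s$ and with probability tending to $1$, at each $k$ at most $r$ of $|\Theta_1(k)|,\ldots,|\Theta_s(k)|$ exceed $\delta$. On that event, for $t$ supported in $\{1,\ldots,s\}$,

$$N_n(t)\le\max_{|I|\le r}N_n(t\mathbf 1_I)+\delta\sum_jt_j .$$

Hence $N$ has order $r$. On the same event, the maximum in (4.2) exceeds the largest of the corresponding maxima over $r$ indices by at most $s\delta$. So (4.2) for $s=r$ implies it for all $s$. $\square$

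Part (ii) and the converse in (iv) are proved in the next section.

**5. Processes with a prescribed limit.** We first show that the maxima of a stationary stable process can imitate any monotone norm of independent Fréchet variables.

PROPOSITION 5.1. *Let $\rho(t_1,t_2,\ldots)$ be a gauge with the coordinate $0$ omitted, let $\sigma_j\in(0,1]$, and let $0<\omega_i\to\infty$. There are a stationary S$\alpha$S process generated by a conservative flow, i.i.d. copies $Z_j$ of $Z_\alpha$ on the same probability space, and integers $L_1<L_2<\cdots$ with the following property. If $i=i(n)$ is defined by $L_i\le n<L_{i+1}$, then*

$$0\le a_n^\alpha-\sum_{j\le i}\sigma_j^\alpha\le2,\qquad M_n=\rho(\sigma_1Z_1,\ldots,\sigma_iZ_i)+o_P(\omega_i).\tag{5.1}$$

PROOF. The process will be a sum of independent periodic processes. Their kernels live on arithmetic progressions, and a prime shared by two moduli will keep the two progressions apart.

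*Step 1: a tree.* Let $V_j$ be the set of $v\in\mathbb R^j$ such that $v_l\in2^{-l}\mathbb Z$ for each $l$, and

$$\sum_{l\le j}|v_l|t_l\le\rho(t)\quad\text{for all }t\in[0,\infty)^j .$$

This is a finite subset of $[-1,1]^j$. It contains $e_j$ and is invariant under sign changes. Initial segments of its elements belong to the earlier sets $V_l$. The function $t\mapsto\rho(|t_1|,\ldots,|t_j|)$ is a norm. Rounding the coordinates of a vector of its dual ball toward zero, we obtain

$$\rho(t)-\sum_{l\le j}2^{-l}t_l\le\max_{v\in V_j}\sum_{l\le j}v_lt_l\le\rho(t),\qquad t\in[0,\infty)^j.\tag{5.2}$$

We call the elements of $V_j$ the vertices of level $j$, and number them by $\iota(v)\in\{0,\ldots,|V_j|-1\}$.

Choose $r_j\ge s_0$ with $2r_j^{-1/\alpha}+E\Delta_{r_j}\le2^{-j}$. Then choose nondecreasing integers $\kappa(i)\in[0,i)$ tending to infinity so slowly that, for i.i.d. copies $Z_j$ of $Z_\alpha$,

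$$\sum_{j\le\kappa(i)}(r_j+1)Z_j=o_P(\omega_i).\tag{5.3}$$

Join $u\in V_j$ and $v\in V_i$ by an *edge* if $\kappa(i)<j<i$ and $u$ is not an initial segment of $v$. Each level meets only finitely many edges. Give the edges distinct primes $p_e$, leaving infinitely many primes unused, in such a way that

$$\sum_e r_jr_i/p_e<\infty,\tag{5.4}$$

where $j,i$ are the levels joined by $e$. Let $Q(v)$ be the product of $p_e$ over the edges at $v$.

*Step 2: the process.* Let $P_j>|V_j|$ be further distinct primes, chosen below. Define $g_j:\mathbb Z\to[-1,1]$ by

$$g_j(k)=v_j\quad\text{if }v\in V_j,\ \ k\equiv\iota(v)\ (\mathrm{mod}\ P_j),\ \ k\equiv0\ (\mathrm{mod}\ Q(v)),$$

and by $g_j(k)=0$ if there is no such $v$. This function has period $\Pi_j=P_j\operatorname{lcm}\{Q(v):v\in V_j\}$ and maximum modulus $1$. It is nonzero on at most a fraction $|V_j|/P_j$ of the residues. Put $L_0=1$ and $L_j=\operatorname{lcm}(\Pi_1,\ldots,\Pi_j)$, and let

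$$X_k^{(j)}=\sigma_j\sum_{l\ge1}T_{j,l}\,\varepsilon_{j,l}\,g_j(k-U_{j,l}).$$

Here $(T_{j,l})_l$ are copies of $(T_l)$, the $\varepsilon_{j,l}$ are symmetric signs, and the $U_{j,l}$ are uniform modulo $\Pi_j$, all independent. This is a stationary S$\alpha$S process generated by a rotation of $\mathbb Z/\Pi_j\mathbb Z$. Set $Z_j=T_{j,1}$ and $z_j=\sigma_jZ_j$.

Let $\widetilde X^{(j)}$ be the sum of the first $r_j$ terms, and let $\zeta_j=\sup_k|X_k^{(j)}-\widetilde X_k^{(j)}|$. Apply Lemma 2.1(iii) with $n=\Pi_j$, $w=P_j/|V_j|$ and $r=r_j$. As $P_j\to\infty$ the bound tends to $r_j^{-1/\alpha}$. We can therefore choose the $P_j$ inductively so that

$$E\zeta_j\le2^{-j},\qquad (r_j^2+L_{j-1})|V_j|/P_j\le2^{-j}.\tag{5.5}$$

Then $\mathbf X=\sum_j\mathbf X^{(j)}$ is well defined. Its flow is conservative, since all points are periodic. Level $j$ contributes $\sigma_j^\alpha$ to $a_n^\alpha$ when $n\ge\Pi_j$, and it always contributes at most $\min(1,n|V_j|/P_j)$. With (5.5), this proves the first assertion in (5.1).

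*Step 3: the maximum.* Call level $j$ *good* if the sets $U_{j,l}+\{0,\ldots,|V_j|-1\}$, $l\le r_j$, are disjoint modulo $P_j$. Call an edge $e$ between levels $j$ and $j'$ *good* if $U_{j,l}\not\equiv U_{j',l'}\pmod{p_e}$ for all $l\le r_j$ and $l'\le r_{j'}$. The probabilities of failure are at most $r_j^2|V_j|/P_j$ and $r_jr_{j'}/p_e$, respectively.

By (5.4), (5.5) and the Borel–Cantelli lemma, almost surely for all large $i$, all levels above $\kappa(i)$ and all edges between them are good. Fix such an $i$ and put

$$A_k=\sum_{\kappa(i)<j\le i}\widetilde X_k^{(j)}.$$

Fix $k$. Each nonzero $\widetilde X_k^{(j)}$ in this sum comes from a single term $l$ and a single vertex $v^{(j)}\in V_j$, so $|\widetilde X_k^{(j)}|\le|v_j^{(j)}|z_j$. If two of these vertices were joined by an edge $e$, the two shifts would both be congruent to $k$ modulo $p_e$, and $e$ would not be good. Hence all these vertices are initial segments of the one of highest level. By the definition of $V_j$,

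$$\sup_k|A_k|\le\rho(z_1,\ldots,z_i).\tag{5.6}$$

For the lower bound, take $v\in V_i$ maximizing $\sum_j\varepsilon_{j,1}v_jz_j$, and let $v^{(j)}$ be its initial segments. No two of them are joined by an edge. So the integers $P_jQ(v^{(j)})$, $j\le i$, are pairwise coprime divisors of $L_i$. The Chinese remainder theorem gives $k\in[0,L_i)$ such that, for all $j\le i$,

$$k-U_{j,1}\equiv\iota(v^{(j)})\ (\mathrm{mod}\ P_j),\qquad k-U_{j,1}\equiv0\ (\mathrm{mod}\ Q(v^{(j)})).\tag{5.7}$$

At a good level this implies $\widetilde X_k^{(j)}=\varepsilon_{j,1}v_jz_j$. By (5.2),

$$\max_{0\le k<L_i}A_k\ge\rho(z_1,\ldots,z_i)-\sum_{j\ge1}2^{-j}Z_j-\sum_{j\le\kappa(i)}Z_j.\tag{5.8}$$

It remains to bound the other terms. The sums $\sum\zeta_j$ and $\sum2^{-j}Z_j$ are finite a.s. For $j\le\kappa(i)$ we have $|\widetilde X_k^{(j)}|\le r_jZ_j$, which is covered by (5.3). Level $i+1$ is good, so $|\widetilde X_k^{(i+1)}|\le Z_{i+1}$. Finally, by (5.5), $\sum_{j\ge i+2}X_k^{(j)}$ is S$\alpha$S with the $\alpha$th power of its scale at most $C2^{-i}/L_{i+1}$. By a union bound, its maximum modulus over $0\le k<L_{i+1}$ exceeds $1$ with probability at most $C2^{-i}$. Combining these estimates with (5.6) and (5.8) proves (5.1). $\square$

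Next we show that a typical realization of an admissible gauge already produces its limit law. The first half of the proof is the strong law for dissociated arrays; compare Eagleson and Weber (1978).

LEMMA 5.2. *Let $N$ be admissible, and let $Z_j$ be i.i.d. copies of $Z_\alpha$. For almost every realization $\nu$ of $N$, as $m\to\infty$,*

$$\nu(1,m^{-1/\alpha}Z_1,\ldots,m^{-1/\alpha}Z_m)\Rightarrow W(N).$$

PROOF. Write $W_\infty=W$, and let $\nu^\pi$ be $\nu$ with its coordinates permuted by $\pi$. For a continuous function $\psi$ on $[0,\infty]$ and $s\le\infty$, put $F_s(\nu)=E\psi(W_s(\nu))$. By (A1), the averages of $F_s(N^\pi)$ over the permutations of $\{1,\ldots,m\}$ form a reverse martingale in $m$, so they converge a.s.

For finite $s$ their variance is $O(s^2/m)$ by (A2), so the limit is $EF_s(N)$. Since $F_s(N)\to F_\infty(N)$ in $L^1$, the same is true for $s=\infty$. Use a countable dense set of functions $\psi$. For almost every $\nu$ we obtain

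$$W_s(\nu^{\pi_m})\Rightarrow W_s(N)\quad\text{for all }s\le\infty,\tag{5.9}$$

where $\pi_m$ is a uniform permutation of $\{1,\ldots,m\}$, independent of $(T_j)$.

The decreasing rearrangement of $(m^{-1/\alpha}Z_j)_{j\le m}$ has the law of

$$T_j^{(m)}=\big(-m\log(1-\Gamma_j/\Gamma_{m+1})\big)^{-1/\alpha},\qquad j\le m.$$

We have $T_j^{(m)}\to T_j$ a.s. and $T_j^{(m)}\le(\Gamma_{m+1}/m)^{1/\alpha}T_j$. The variable in the lemma has the law of $\nu^{\pi_m}(1,T_1^{(m)},\ldots,T_m^{(m)})$. For each finite $s$ and $m\ge s$, this lies between

$$W_s(\nu^{\pi_m})-\sum_{j\le s}|T_j^{(m)}-T_j|\quad\text{and}\quad\max\big(1,(\Gamma_{m+1}/m)^{1/\alpha}\big)\,W(\nu^{\pi_m}).$$

Apply (5.9), and then let $s\to\infty$. $\square$

PROOF OF THEOREM 4.1(ii). Fix $\nu$ as in Lemma 5.2, with $\nu(e_0)=c:=N(e_0)$. If $c=0$, apply Proposition 5.1 with $\rho=\nu(0,\cdot)$, $\sigma_j=1$ and $\omega_i=i^{1/\alpha}$. Lemma 5.2 then gives (4.1).

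Let $c>0$, so that $\alpha\ge1$. We produce the coordinate $0$ from many small jumps. Put $\gamma_H=H\,EZ_1$ if $\alpha>1$, and $\gamma_H=H\log H$ if $\alpha=1$. As $H\to\infty$,

$$(Z_1+\cdots+Z_H)/\gamma_H\to1\ \text{ in probability},\qquad H/\gamma_H^\alpha\to0 .$$

Let $y_m=c(m^{1/\alpha}-(m-1)^{1/\alpha})\le c$. Choose $H_m$ so large that $\sigma^{(m)}=y_m/\gamma_{H_m}$ satisfies

$$H_m(\sigma^{(m)})^\alpha\le2^{-m},\qquad P\Big(\Big|\sigma^{(m)}\sum_{l\le H_m}Z_l-y_m\Big|>2^{-m}\Big)\le2^{-m}.$$

Split $\mathbb N$ into consecutive pieces $B_1,\{j_1\},B_2,\{j_2\},\ldots$ with $|B_m|=H_m$, and let $B=\bigcup_m B_m$. Set $\sigma_j=\sigma^{(m)}$ on $B_m$ and $\sigma_{j_m}=1$. Define

$$\rho(t)=\nu\Big(c^{-1}\sum_{j\in B}t_j,\ t_{j_1},t_{j_2},\ldots\Big).$$

Then $\rho(e_j)=1$ for every $j$. Apply Proposition 5.1 with $\omega_i=m^{1/\alpha}$ for $j_m\le i<j_{m+1}$. For such $i=i(n)$ we have $a_n^\alpha=m+O(1)$. By the Borel–Cantelli lemma,

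$$\sum_{j\in B,\ j\le i}\sigma_jZ_j=cm^{1/\alpha}+O(1)\quad\text{a.s.}$$

Hence $M_n=\nu(m^{1/\alpha},Z_{j_1},\ldots,Z_{j_m})+o_P(m^{1/\alpha})$ by (2.5), and Lemma 5.2 gives (4.1). $\square$

PROOF OF THE CONVERSE IN THEOREM 4.1(iv). Let $N$ have order $r$. Choose $\nu$ of order $r$ as in Lemma 5.2, and put $\rho=\nu(0,\cdot)$.

For fixed $m$, carry out the construction of Proposition 5.1 with only the levels $1,\ldots,m$, with $\kappa\equiv0$ and $\sigma_j=1$. Choose the $p_e$ so that the sum in (5.4) is at most $1/m$. Take distinct primes $P_1,\ldots,P_m\in[P,2P]$, with $P$ large. Call the resulting process $\mathbf X^{[m]}$, and set

$$n_m=(2P)^r\prod_ep_e .$$

For large $P$ we have $E\zeta_j\le2^{-j}$, and all levels and edges are good with probability at least $1-2/m$. On that event (5.6) holds.

For each $I\subset\{1,\ldots,m\}$ with $|I|\le r$ and each $v\in V_m$, solve (5.7) for $j\in I$ only. The least nonnegative solution $k(I,v)$ is less than $n_m$ and depends only on $(U_{j,1})_{j\in I}$. For $j\notin I$, therefore,

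$$P\big(\widetilde X^{(j)}_{k(I,v)}\ne0\big)\le r_j|V_j|/P .$$

For large $P$, with probability at least $1-1/m$, all these terms vanish for all pairs $(I,v)$. Since $\rho$ has order $r$, some $I$ attains $\rho(Z_1,\ldots,Z_m)$, and (5.2) supplies a suitable $v$. Thus, with probability at least $1-3/m$,

$$\Big|\max_{k<n_m}|X_k^{[m]}|-\rho(Z_1,\ldots,Z_m)\Big|\le\sum_{j\le m}(\zeta_j+2^{-j}Z_j).$$

The right side is bounded in probability, uniformly in $m$. For $\mathbf X^{[m]}$ we also have $a_{n_m}^\alpha=m$ and $a_1^\alpha\le\sum_j|V_j|/P$.

Fix $\gamma\in(1/(r+1),1/r)$ and $\delta\in(r\gamma,1)$. Let $\mathbf X'$ be a stationary S$\alpha$S process with $b_n^\alpha$ of exact order $n^\gamma$, such as Example 5.4 of Samorodnitsky (2004). Its maxima are $O_P(n^{\gamma/\alpha})$ by Theorem 3.1. With independent summands, define

$$\mathbf X=\mathbf X'+\sum_m\lambda_m\mathbf X^{[m]},\qquad \lambda_m^\alpha=P(m)^\delta,$$

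where $P=P(m)$ is chosen inductively, so large that the following hold (with $n_0=1$).

- $n_m>n_{m-1}$ and $n_m^\gamma\le\lambda_m^\alpha$. This is possible because $r\gamma<\delta$.
- The periodic process $\sum_{l<m}\lambda_l\mathbf X^{[l]}$ is bounded by $\lambda_m$ with probability at least $1-1/m$, and $\sum_{l<m}l\lambda_l^\alpha\le\lambda_m^\alpha$.
- $n_{m-1}\lambda_m^\alpha\sum_{j\le m}|V_j|/P\le2^{-m}$. This is possible because $\delta<1$.

The last condition makes $\mathbf X$ well defined. By a union bound, it also makes the summands with index above $m$ negligible up to time $n_m$. Hence, at $n=n_m$,

$$M_n=\lambda_m\big(\rho(Z_1,\ldots,Z_m)+O_P(1)\big),\qquad a_n^\alpha=\lambda_m^\alpha(m+O(1)),$$

where the $Z_j$ are those of $\mathbf X^{[m]}$. Lemma 5.2 gives (4.1) along $(n_m)$. The summand $\mathbf X'$ ensures (4.4). $\square$

**6. Examples.** We begin with some of the limit laws, and then show that the hypotheses in Theorem 4.1 cannot be simplified in the obvious ways.

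EXAMPLE 6.1. Deterministic symmetric gauges give the limits

$$T_1+\cdots+T_r\quad\text{and}\quad\Big(\sum_jT_j^p\Big)^{1/p},\qquad p\ge1,\ p>\alpha .$$

The second is the $p$th root of a positive $(\alpha/p)$-stable variable. For $\alpha<1$, every $W(N)$ lies between $T_1$ and $\sum_jT_j$, and both extremes occur.

For $\alpha\ge1$, the gauges $ct_0+\max_{j\ge1}t_j$ and $\max(ct_0,t_1,t_2,\ldots)$ give $c+Z_\alpha$ and $\max(c,Z_\alpha)$. In particular, a limit law can have an atom.

If $F_j$ are i.i.d. nonempty random compact subsets of $[0,1]$, then $N(t)=\sup_x\sum_{j\ge1}t_j\mathbf 1(x\in F_j)$ satisfies (A1) and (A2). Shifted stable regenerative sets give the laws found by Samorodnitsky and Wang (2019).

EXAMPLE 6.2. Condition (2.3) is not necessary for a Fréchet limit. Use Proposition 5.1 with $\rho(t)=\max_jt_j$, $\sigma_j=1$ and $\omega_i=i^{1/\alpha}$. Then $M_n/a_n\Rightarrow Z_\alpha$.

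With probability tending to $1$, two independent points drawn from $\eta_n$ belong to different levels $j<j'\le i(n)$. The vector $(e_j+e_{j'})/2$ belongs to $V_{j'}$. By (5.7), both kernels equal $1/2$ at some $k<n$. So (2.3) fails.

EXAMPLE 6.3. For $\alpha\ge1$, condition (4.3) cannot be omitted, even under (2.3). Let $\mathbf X'$ be the process of Theorem 3.1(ii) with $h=0$. It has $b_n'=1$ and $M_n'\to\infty$ in probability. Put

$$X_k=X_k'+\sum_l\xi_{l,\;k\bmod Q_l},$$

where $Q_1<Q_2<\cdots$ are powers of $2$, and the $\xi_{l,u}$ are independent S$\alpha$S variables with scale $Q_l^{-1/\alpha}$, independent of $\mathbf X'$. Then $b_n^\alpha=1+\sum_l\min(1,n/Q_l)\to\infty$.

If the $Q_l$ grow fast enough, then $M_n'/b_n\to\infty$ in probability. By symmetry $P(M_n>x)\ge\frac12P(M_n'>x)$, so $M_n/b_n$ is not tight along any subsequence.

On the other hand, fix $l_0$. With probability tending to $1$, two independent points drawn from $\eta_n$ belong to components $l,l'\ge l_0$. Their kernels can overlap only if their residues agree modulo $Q_{l_0}$, which has probability at most $1/Q_{l_0}+1/n$. Since $l_0$ is arbitrary, (2.3) holds.

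EXAMPLE 6.4. Subsequences cannot be avoided in Theorem 4.1(iv). Let $r\ge2$, assume (4.4), and suppose that $M_n/a_n\Rightarrow T_1+\cdots+T_r$ along the full sequence.

Every limiting gauge $N$ has order $r$, so $W(N)\le T_1+\cdots+T_r$. Equality in law forces equality a.s. Only the set $I=\{1,\ldots,r\}$ can attain this value, and subadditivity then gives $N(e_1+e_2)=2$. Thus $\|\Theta_1+\Theta_2\|\to2$ in probability.

Consider vectors of length $2n$. Let $A$ be the maximum of $|\Theta_1|$ over the first half, and $A'$ the maximum of $|\Theta_2|$ over the second half. These variables are independent, and both have $\alpha$th moment $w_n/w_{2n}$. Also $\|\Theta_1+\Theta_2\|\le1+\max(A,A')$. It follows that $w_n/w_{2n}\to1$, so $w_n=n^{o(1)}$. This contradicts (4.4).

**7. Conclusions.** Once $b_n\to\infty$, large jumps of a stationary stable process can reinforce one another at the maximum, but they cannot cancel. Theorem 4.1 shows that this monotonicity, with exchangeability and dissociation, is the only restriction on how they combine. The growth of $b_n$ limits the number of jumps that can act together. The boundary $b_n^\alpha\gg n^{1/2}$ of Samorodnitsky (2004), which leaves only the Fréchet law, is the first of a sequence of boundaries $b_n^\alpha\gg n^{1/(r+1)}$.

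Three questions are not settled here. When $\alpha\ge1$ and $\mu_n\to\infty$, we have $M_n/(a_n\mu_n)\to1$ with fluctuations of $M_n$ of order at most $b_n$, but we have not classified the limits of the centered maxima. The processes built in Section 5 have periodic components, and we do not know whether every admissible law also occurs for a mixing process. Finally, under (4.4) we have identified the subsequential limits, and Example 6.4 shows that for $r\ge2$ the limits along the full sequence form a strictly smaller class. That class remains to be described.

## REFERENCES

ALDOUS, D. J. (1981). Representations for partially exchangeable arrays of random variables. *J. Multivariate Anal.* **11** 581–598.

BOUCHERON, S., LUGOSI, G. and MASSART, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

CHEN, Z. and SAMORODNITSKY, G. (2020). Extreme value theory for long range dependent stable random fields. *J. Theoret. Probab.* **33**. arXiv:1810.07033.

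DIACONIS, P. and JANSON, S. (2008). Graph limits and exchangeable random graphs. *Rend. Mat. Appl.* **28** 33–61.

EAGLESON, G. K. and WEBER, N. C. (1978). Limit theorems for weakly exchangeable arrays. *Math. Proc. Cambridge Philos. Soc.* **84** 123–130.

HOUDRÉ, C. and MARCHAL, P. (2004). On the concentration of measure phenomenon for stable and related random vectors. *Ann. Probab.* **32**. arXiv:math/0410152.

KINGMAN, J. F. C. (1972). *Regenerative Phenomena.* Wiley, London.

LACAUX, C. and SAMORODNITSKY, G. (2016). Time-changed extremal process as a random sup measure. *Bernoulli* **22**. arXiv:1410.2491.

LEDOUX, M. and TALAGRAND, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

MARCUS, M. B. (1984). Extreme values for sequences of stable random variables. In *Statistical Extremes and Applications* 311–324. Reidel, Dordrecht.

OWADA, T. and SAMORODNITSKY, G. (2015). Maxima of long memory stationary symmetric $\alpha$-stable processes, and self-similar processes with stationary max-increments. *Bernoulli* **21**. arXiv:1307.2356.

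PANIGRAHI, S., ROY, P. and XIAO, Y. (2021). Maximal moments and uniform modulus of continuity for stable random fields. *Stochastic Process. Appl.* **136**. arXiv:1709.07135.

ROSIŃSKI, J. (1995). On the structure of stationary stable processes. *Ann. Probab.* **23** 1163–1187.

ROY, P. and SAMORODNITSKY, G. (2008). Stationary symmetric $\alpha$-stable discrete parameter random fields. *J. Theoret. Probab.* **21**. arXiv:math/0607587.

SAMORODNITSKY, G. (2004). Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes. *Ann. Probab.* **32** 1438–1468.

SAMORODNITSKY, G. and TAQQU, M. S. (1994). *Stable Non-Gaussian Random Processes.* Chapman and Hall, New York.

SAMORODNITSKY, G. and WANG, Y. (2019). Extremal theory for long range dependent infinitely divisible processes. *Ann. Probab.* **47**. arXiv:1703.07496.
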